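\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\termdef}[1]{\textbf{#1}}
\newcommand{\fo}{\mathbf{fo}}
\newcommand{\ib}{\mathbf{ib}}
\newcommand{\spc}{\mathbf{space}}
\newcommand{\tm}{\mathbf{time}}
\newcommand{\load}{\mathbf{load}}
\newcommand{\MBW}{\texttt{MBW}}

\begin{document}

\title{Sorting Permutations and the Hardness of\\
Optimal Linear Parsing Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear parsing strategy for a rule of a Synchronous Context-Free Grammar
is an order in which to collect the rule's nonterminals. Crescenzi, Gildea,
Marino, Rossi and Satta proved that finding the order with the least space
complexity, or with the least time complexity, is NP-hard. We give a short
proof of both results. The hard permutation is the one that sorts a
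concatenation of periodic words, and one counting argument in each direction
serves for space and time together. The same permutation also shows that
minimizing time over hierarchical strategies is NP-hard.
\end{abstract}

\section{Introduction}

Synchronous Context-Free Grammars (SCFGs) describe translations by deriving
two strings at once. They originate in the theory of compilers
\cite{LS68,AU72} and later became a standard model in statistical machine
translation \cite{Chi07}. A rule of an SCFG has two right-hand sides, whose
nonterminals are linked one to one, and so it determines a permutation.

A dynamic programming parser need not apply a long rule in a single step.
Under a \termdef{linear parsing strategy}, it collects the linked pairs of
nonterminals in a chosen order, remembering only the endpoints of the
substrings recognized so far. Its space and time are then polynomials in the
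length of the input, with degrees that depend on the order. Crescenzi et al.\
\cite{CGMRS15} proved that, given the permutation, minimizing either degree
is NP-hard.

In this article we prove their theorem in three short lemmas. Rather than
build a graph and then show that it encodes a permutation, we write down a
word and take the permutation that sorts it. The only outside result we use
is the NP-hardness of minimum bisection.

\paragraph*{Relation with previous work}
The proof in \cite{CGMRS15} also starts from minimum bisection. Adapting a
construction from \cite{MPS85}, it connects grids of three different sizes,
threads two Hamiltonian paths through them, and determines how the grids can
lie in an arrangement of small cutwidth. Two further analyses then account
for the additive constants that separate cutwidth from space and from time.
Gildea and Satta \cite{GS16} later proved that minimizing space over binary
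tree-shaped strategies is NP-hard, by a reduction from carving width that
again uses grid gadgets. We keep from \cite{CGMRS15} the source problem and
the idea of representing a vertex by a large array of nonterminals. However,
we have no paths to route and need no results on cuts in grids. Our lower
bound inspects a single state of the parser, and the reduction has enough
slack to absorb all additive constants.

Several other ingredients are borrowed. Stopping when the first line of an
array is completed is the folklore way of bounding the width of a grid from
below. Adding a dense graph to make the middle of an ordering its most
expensive place is a common device in layout reductions; see \cite{MPST21}
for an instance. What we call load is the vertex congestion of an embedding
into a path, as studied by Harvey and Wood \cite{HW18}, and we choose the
tree node in Section~\ref{sec:tree} as they do in their lower bounds.

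The complexity of minimizing time over hierarchical strategies was left open
in \cite{CGMRS15}. In \cite{GS16} it is tied to the approximation of
treewidth on graphs of bounded degree, for which Bonnet \cite{Bon26} has
recently proved constant-factor hardness. Those results point to another
route to our Theorem~\ref{thm:tree}; the proof given here uses no hardness
of approximation.

\section{Preliminaries}

This section recalls the cost measures of \cite{CGMRS15}, phrased in terms of
sets of nonterminals. We write $[r]=\{1,\dots,r\}$.

\subsection{Synchronous Rules and Fan-out}

Number the $r$ linked pairs of nonterminals of a rule in the order in which
they occur in its first right-hand side. The two right-hand sides then give
the \termdef{left sequence} $1,2,\dots,r$ and the \termdef{right sequence}
$\pi(1),\pi(2),\dots,\pi(r)$, where $\pi$ is a permutation of $[r]$. Every
permutation arises from some rule, and nothing else about the rule will
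matter.

Each sequence has $r+1$ \termdef{slots}: an internal slot between any two
consecutive entries, and an external slot at each end. A \termdef{run} of a
set $S\subseteq[r]$ is a maximal nonempty stretch of consecutive entries, in
one of the two sequences, that all belong to $S$. The \termdef{fan-out}
$\fo(S)$ is the total number of runs. The $2\,\fo(S)$ slots that delimit
these runs are the \termdef{boundaries} of $S$, and $\ib(S)$ is the number of
those that are internal. Thus $\ib(S)$ counts, over both sequences, the
pairs of consecutive entries of which exactly one is in $S$.

\subsection{Linear Parsing Strategies}

A linear parsing strategy is a permutation $\sigma$ of $[r]$. Its
\termdef{state} after step $i$ is the set
$S_i=\{\sigma(1),\dots,\sigma(i)\}$, with $S_0=\emptyset$. The parser records
one string index for each boundary, so on inputs of length $N$ it stores
$O(N^{2\fo(S_i)})$ items for this state. Step $i$ takes time $O(N^{t_i})$,
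where $t_i$ is the number of slots that are boundaries of $S_{i-1}$ or of
$\{\sigma(i)\}$. The three costs of a strategy are
\[
\ib(\sigma)=\max_{i\in[r]}\ib(S_i),\qquad
\spc(\sigma)=\max_{i\in[r]}2\,\fo(S_i),\qquad
\tm(\sigma)=\max_{i\in[r]}t_i .
\]
Every boundary of $S_i$ is counted in $t_i$, and a singleton has four
boundaries. Hence
\begin{equation}\label{eq:chain}
\ib(\sigma)\;\le\;\spc(\sigma)\;\le\;\tm(\sigma)\;\le\;\spc(\sigma)+4 .
\end{equation}

\section{Sorting Permutations and Linear Strategies}
\label{sec:linear}

We reduce from the \termdef{minimum bisection width} problem, \MBW. An
instance is a simple graph $G=(V,E)$ with $2h$ vertices, together with an
integer $k$. It is positive if $V$ can be divided into two sets of $h$
vertices with at most $k$ edges between them. This problem is NP-complete
\cite{GJS76,BCLS87}. We may assume that $h\ge2$ and $0\le k\le|E|$.

\subsection{Construction of Permutation $\pi$}

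Add an isolated vertex $z$ to $G$, and let $n=2h+1$ be the new number of
vertices. Give every unordered pair of distinct vertices the weight
\[
c(u,v)=\begin{cases} n^5+n^3 & \text{if } \{u,v\}\in E,\\
                     n^5 & \text{otherwise,}\end{cases}
\]
and set
\[
L=(h^2+2h)\,n^5+k\,n^3,\qquad k'=2(L+n^2),\qquad m=k'+2 .
\]

Each vertex $v$ has its own $m$ \termdef{letters} $(v,1),\dots,(v,m)$.
Written in this order, they form the \termdef{block} $B_v$. For each
unordered pair $\{u,v\}$, with its members taken in either order, form the
\termdef{segment}
\[
(B_uB_v)^{c(u,v)} .
\]
Let $x$ be the concatenation of the $\binom n2$ segments, and let $r$ be its
length. We identify $[r]$ with the positions of $x$, and say that $v$
\termdef{owns} the positions that carry its letters. Number the vertices
arbitrarily and order the letters lexicographically. The right sequence
$\pi(1),\dots,\pi(r)$ is \emph{the list of the positions of $x$ sorted by
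letter}, with ties broken from left to right. This completes the
construction. It takes polynomial time, since the weights and $m$ are
polynomial in $n$.

\begin{example}
On a toy scale, blocks $ab$ and $cd$ with weight $2$ give the word
$abcdabcd$, and sorting its positions gives $1\,5\,2\,6\,3\,7\,4\,8$.
\end{example}

The weights encode bisections as follows. Let $\nu=(v_1,\dots,v_n)$ be an
ordering of the vertices. A pair $\{v_a,v_b\}$ with $a<b$ \termdef{covers}
$j$ if $a\le j\le b$. Let $\load(\nu,j)$ be the total weight of the pairs
that cover $j$.

\begin{lemma}\label{lem:load}
\textup{(i)} If $\langle G,k\rangle$ is positive, then some ordering $\nu$
has $\load(\nu,j)\le L$ for all $j\in[n]$.

\noindent
\textup{(ii)} If some ordering $\nu$ has $\load(\nu,h+1)<L+n^3$, then
$\langle G,k\rangle$ is positive.
\end{lemma}

\begin{proof}
The number of pairs covering $j$ is $(j-1)(n-j)+(n-1)=h^2+2h-(j-h-1)^2$. If
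$e_j$ of them are edges of $G$, then
\[
\load(\nu,j)=L-(j-h-1)^2\,n^5+(e_j-k)\,n^3 .
\]
(i) List one side of the bisection, then $z$, then the other side. For
$j=h+1$ we have $e_j\le k$. For any other $j$ it suffices that $e_j\le n^2$.

\noindent
(ii) The hypothesis gives $e_{h+1}\le k$. Delete $z$ from $\nu$, and divide
the rest into the first $h$ and the last $h$ vertices. These sets lie in
$\{v_1,\dots,v_{h+1}\}$ and $\{v_{h+1},\dots,v_n\}$ respectively, so every
edge between them covers $h+1$.
\end{proof}

\subsection{\MBW\ to Linear Strategies}

A good strategy is obtained by collecting the vertices one at a time.

\begin{lemma}\label{lem:forward}
If $\langle G,k\rangle$ is positive, then $\pi$ has a linear strategy
$\sigma$ with $\tm(\sigma)\le k'$.
\end{lemma}

\begin{proof}
Take $\nu=(v_1,\dots,v_n)$ from Lemma~\ref{lem:load}(i). The strategy has $n$
phases. Phase $j$ collects the positions owned by $v_j$, in the order in
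which they appear in the right sequence. Let $S$ be a state reached during
phase $j$.

In the right sequence, the positions owned by any one vertex are consecutive,
and $S$ contains an initial part of them. So $S$ has at most $n$ runs there.

In the left sequence, we count the runs that start in the segment of
$\{v_a,v_b\}$, where $a<b$. If this pair does not cover $j$, the segment is
contained in $S$ or disjoint from $S$, so at most one run starts in it.
Otherwise, consider a position $p$ of the segment that begins neither the
segment nor a copy of $B_{v_a}$. Either $p-1$ lies in the same copy of a
block as $p$, and carries a smaller letter, or $p$ begins a copy of $B_{v_b}$
and $p-1$ is owned by $v_a$. In both cases $p-1$ is collected before $p$, so
no run starts at $p$. Hence at most $c(v_a,v_b)+1$ runs start in the segment.

Summing up,
\[
\fo(S)\;\le\;n+\load(\nu,j)+\binom n2\;\le\;L+n^2-2 .
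\]
Thus $\spc(\sigma)\le k'-4$, and $\tm(\sigma)\le k'$ by~\eqref{eq:chain}.
\end{proof}

\subsection{Linear Strategies to \MBW}

An arbitrary strategy may work on many vertices at once, but it still
defines an ordering of them.

\begin{lemma}\label{lem:backward}
If $\pi$ has a linear strategy $\sigma$ with $\ib(\sigma)\le k'$, then
$\langle G,k\rangle$ is positive.
\end{lemma}

\begin{proof}
In a given state, call a letter \termdef{full} if all of its occurrences have
been collected, \termdef{empty} if none have, and \termdef{split} otherwise.
A step makes at most one letter full. We can therefore order the vertices,
as $\nu=(v_1,\dots,v_n)$, by the step at which they first have a full letter.
Let $S$ be the state in which this has just happened for $v_{h+1}$. Then each
of $v_1,\dots,v_{h+1}$ has a full letter, and each of $v_{h+1},\dots,v_n$ has
at most one.

The occurrences of a letter are consecutive in the right sequence, so a split
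letter has a boundary of $S$ between two of its own occurrences. Hence at
most $k'=m-2$ letters are split, and each of $v_{h+1},\dots,v_n$ has an empty
letter.

Now let $\{v_a,v_b\}$, with $a<b$, cover $h+1$. Take a full letter of $v_a$
and an empty letter of $v_b$. In the segment of this pair the two letters
occur alternately, $c(v_a,v_b)$ times each. So $S$ has at least
$2c(v_a,v_b)-1$ boundaries in the left sequence strictly inside this segment.
Summing over these pairs,
\[
2\,\load(\nu,h+1)-\binom n2\;\le\;\ib(S)\;\le\;k'=2L+2n^2 .
\]
Thus $\load(\nu,h+1)<L+n^3$, and Lemma~\ref{lem:load}(ii) applies.
\end{proof}

\subsection{Space and Time Complexity}

The main result is now immediate.

\begin{theorem}[\cite{CGMRS15}]\label{thm:main}
For each of the costs $\ib$, $\spc$ and $\tm$, it is NP-complete to decide,
given a permutation and an integer, whether some linear parsing strategy has
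cost at most that integer. In particular, finding a linear strategy of
minimum space complexity and finding one of minimum time complexity are both
NP-hard.
\end{theorem}

\begin{proof}
The costs of a given strategy can be computed in polynomial time, so the
problems are in NP. If $\langle G,k\rangle$ is positive, then by
Lemma~\ref{lem:forward} and~\eqref{eq:chain} some strategy for $\pi$ has all
three costs at most $k'$. If it is negative, then by
Lemma~\ref{lem:backward} and~\eqref{eq:chain} every strategy has all three
costs greater than $k'$.
\end{proof}

The statement for maximum fan-out follows with the integer threshold $k'/2$.
In \cite{CGMRS15} the results are also phrased for the permutation
multigraph, which joins the consecutive entries of each sequence. Its
cutwidth, extended cutwidth and extended modified cutwidth are other names
for the minima of $\ib(\sigma)$, $\spc(\sigma)$ and $\tm(\sigma)-4$. So
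Theorem~\ref{thm:main} includes those statements as well.

\section{Hierarchical Strategies}
\label{sec:tree}

This section is not needed for Theorem~\ref{thm:main}. It shows that the
same $\pi$ and $k'$ work for a larger class of strategies.

A \termdef{hierarchical strategy} is a rooted tree with leaf set $[r]$ in
which every internal node has at least two children. We identify a node with
the set of leaves below it. The time cost of an internal node is the number
of slots that are boundaries of at least one of its children, and the time
cost of the tree is the maximum over its internal nodes. A linear strategy
$\sigma$ gives a binary tree with internal nodes $S_2,\dots,S_r$ and time
cost at most $\tm(\sigma)$.

\begin{lemma}\label{lem:tree}
If $\pi$ has a hierarchical strategy of time cost at most $k'$, then
$\langle G,k\rangle$ is positive.
\end{lemma}

\begin{proof}
Say that a set of positions \termdef{hits} a vertex $v$ if it contains an
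occurrence of every letter of $v$. The root hits all vertices and a leaf hits
none. So some node $S$ hits more than $h$ vertices while each of its children
$P_1,\dots,P_q$ hits at most $h$. Put $P_0=[r]\setminus S$, and let $U_j$ be
the set of vertices hit by the part $P_j$.

A slot between entries of two different parts is a boundary of a child of
$S$, so there are at most $k'$ such slots. Looking at the right sequence, we
see that at most $k'<m$ letters occur in more than one part. Hence every
vertex has a letter confined to a single part. It follows that
$U_0,\dots,U_q$ are disjoint, and that no vertex is hit by both $S$ and
$P_0$. In particular $|U_0|\le h$ as well.

Call a pair $\{u,v\}$ \termdef{separated} if no $U_j$ contains it. For such a
pair, take a letter of $u$ confined to a part $P_j$. Some letter of $u$ or
$v$ does not occur in $P_j$. These two letters alternate in the segment of
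$\{u,v\}$, which therefore contains at least $2c(u,v)-1$ slots between
different parts. So the total weight $C$ of the separated pairs satisfies
$2C-\binom n2\le k'$, whence
\[
C<L+n^3\le(h^2+2h+1)\,n^5 .
\]
Thus at most $h^2+2h$ pairs are separated. Since
$\binom n2-(h^2+2h)=h(h-1)$, we obtain
\[
\sum_{j=0}^{q}|U_j|\,(|U_j|-1)\;\ge\;2h(h-1).
\]
If at most one $U_j$ had size $h$, this sum would be at most
$n(h-2)+h=2h(h-1)-2$. So two of the sets have size $h$. Let $\nu$ list the
first of them, then the one vertex outside both, then the second. Every pair
covering $h+1$ is separated, so $\load(\nu,h+1)\le C<L+n^3$, and
Lemma~\ref{lem:load}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:tree}
It is NP-complete to decide, given a permutation and an integer, whether some
hierarchical strategy has time cost at most that integer. The same holds if
the tree is required to be binary.
\end{theorem}

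\begin{proof}
A strategy has fewer than $2r$ nodes and can be evaluated in polynomial time.
Hardness follows from Lemmas~\ref{lem:forward} and~\ref{lem:tree}.
\end{proof}

\section{Discussion}

The two sides of the rule play different roles in the reduction. The sorted
side charges the parser for every split letter, and each vertex has more
letters than the parser can afford to split. The periodic side then charges
it for the alternation of full and empty letters, in proportion to the
weights. One extra edge in the bisection changes the load by $n^3$, whereas
the ends of the segments, the external boundaries and the difference between
space and time contribute only $O(n^2)$. This is why none of them needs an
exact count.

\paragraph*{Open Problems}
The price of this slack is size. Our rule has $O(n^{14})$ linked pairs,
against $O(n^9)$ in \cite{CGMRS15}. The difference is irrelevant to
NP-hardness, but neither reduction says much about the best exponential
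running time for finding an optimal strategy. It would be interesting to
have a reduction as simple as this one whose output has nearly linear size.

\end{document}
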